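\documentclass{elsarticle}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}

\newcommand{\cc}{\mathfrak{c}}
\newcommand{\RF}{\mathrm{RF}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Fn}{Fn}

\begin{document}

\begin{frontmatter}

\title{Lengths of Chains in the Rudin--Frol\'ik Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove in ZFC that $\omega^*$ contains a strictly decreasing $\lambda$-sequence of copies of $\beta\omega$ with one-point intersection if and only if $\lambda<\cc^+$ and $\lambda$ has uncountable cofinality. We also determine the order types of all chains in the Rudin--Frol\'ik order, of those without an upper bound, and of those without a lower bound. In particular, the cofinalities of unbounded chains are exactly the regular cardinals from $\omega_1$ to $\cc^+$. This answers two questions from \textit{Problems on $\beta\mathbb N$} by K.~P.~Hart and J.~van Mill.
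\end{abstract}

\end{frontmatter}

\section{Introduction}

In \textit{Sums of ultrafilters} \cite{Fro}, Z.~Frol\'ik proved that $\omega^*$ is not homogeneous by means of the following relation: $p\le q$ if some topological embedding of $\beta\omega$ into itself sends $p$ to $q$. The resulting partial order of types of free ultrafilters is the Rudin--Frol\'ik order, denoted here by $\RF$. Its basic theory is due to Frol\'ik, M.~E.~Rudin \cite{Rud} and D.~Booth \cite{Booth}. The predecessors of a type form a chain of size at most $\cc$, so no chain has more than $\cc^+$ elements.

E.~Butkovi\v{c}ov\'a constructed chains without an upper bound of order type $\cc^+$ \cite{But-long} (see \cite{Hart} for a version on uncountable cardinals) and of order type $\omega_1$ \cite{But-short}. Decreasing chains without a lower bound were obtained by L.~Bukovsk\'y and Butkovi\v{c}ov\'a \cite{BB} for length $\omega$, and by Butkovi\v{c}ov\'a \cite{But-decr} for each uncountable cardinal below $\cc$. For length $\cc$, E.~K.~van Douwen \cite{vD} built a stronger object: a decreasing chain of copies of $\beta\omega$ which have just one point in common. Hart and van Mill include the following two questions in \cite{HvM}, the updated version of their problem list \cite{HvM90}.

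\medskip
\noindent\textbf{Question 1} \cite{HvM}. For which cardinals $\kappa$ does $\omega^*$ contain a strictly decreasing $\kappa$-chain of copies of $\beta\omega$ with one-point intersection?

\medskip
\noindent\textbf{Question 2} \cite{HvM}. What are the possible lengths of unbounded $\RF$-chains?

\medskip
If $\cc$ is large, the results above leave open already the length $\omega_1$ in the first question and the length $\omega_2$ in the second. We answer both questions in ZFC.

The answer to the first is: all $\kappa\le\cc$ of uncountable cofinality, and more generally all ordinals below $\cc^+$ of uncountable cofinality (Theorem \ref{one}). The difficulty is that $\cc$ many sets have to be decided in possibly only $\omega_1$ steps. We do not enumerate these sets. Instead, each set receives a new countable support at every step, and it is decided at a closure point of its supports.

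The answer to the second is: a linear order is isomorphic to a chain without an upper bound if and only if its cofinality is uncountable and each of its elements has at most $\cc$ predecessors. Theorem \ref{main} contains this, together with the corresponding description of chains without a lower bound.

\section{Preliminaries}

All ultrafilters live on countably infinite sets, whose points are identified with principal ultrafilters. Two ultrafilters have the same \emph{type}, written $p\cong q$, if one is the image of the other under a bijection. Images under injections also preserve the type. We say that a statement holds for \emph{$u$-most} $i$ if it holds on a set belonging to $u$. For a linear order $L$, the formula $\cf L>\omega$ means that $L$ has no countable (in particular, no finite) cofinal subset.

For $u\in\beta I$ and a family $(x_i)_{i\in I}$ in $\beta J$, put
$$\lim\nolimits_u x_i=\{A\subseteq J: A\in x_i\text{ for $u$-most }i\}.$$
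The family is \emph{discrete} if there are pairwise disjoint sets $A_i\in x_i$; equivalently, if it is one-to-one and its range is a discrete subspace. In that case $u\mapsto\lim_u x_i$ is a homeomorphism of $\beta I$ onto $\cl\{x_i:i\in I\}$, and every embedding of $\beta I$ into $\beta J$ has this form. Thus $p\le q$ if and only if $q=\lim_p x_i$ for a discrete family $(x_i)$. We write $p<q$ if $p\le q$ and $q\not\le p$.

We use $\le$ for principal ultrafilters too; they lie strictly below all free ones. However, $\RF$ consists only of types of free ultrafilters, and bounds of chains are always taken in $\RF$.

The following facts are classical.

\begin{propo}[see \cite{Fro,Rud,Booth,CN,vM}]\label{facts}
\mbox{}
\begin{enumerate}
\item[(a)] If $p\le q\le p$, then $p\cong q$. The types below a given type are linearly ordered, and there are at most $\cc$ of them.
\item[(b)] If $Y,Z\subseteq\beta\omega$ are countable and $Y\cap\cl Z=Z\cap\cl Y=\emptyset$, then $\cl Y\cap\cl Z=\emptyset$.
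\item[(c)] If $f:I\to I$ and $f(u)=u$, then $f(i)=i$ for $u$-most $i$.
\item[(d)] The space $\beta\omega$ has no non-trivial convergent sequences, and each of its closed ccc subspaces is extremally disconnected.
\end{enumerate}
\end{propo}

Let $u\in\beta I$ and let $x_i\in\beta\omega$ for $i\in I$. Denote by $x_i'$ the image of $x_i$ under $n\mapsto(i,n)$. The family $(x'_i)$ is discrete, and the \emph{sum} $\sum_u x_i$ is the ultrafilter $\lim_u x_i'$ on $I\times\omega$. If all $x_i$ equal $w$, the sum is written $u\otimes w$.

Clearly $u\le\sum_u x_i$. Conversely, every $q\ge u$ has the type of a sum over $u$. Indeed, let $q=\lim_u x_i$, where $A_i\in x_i$ and the sets $A_i$ partition $\omega$. The injection sending $n\in A_i$ to $(i,n)$ maps $q$ to $\sum_u x_i$.

The next proposition, which compares two representations of an ultrafilter as a limit, is also known (cf.\ \cite{Rud,Booth}). We use it constantly, so we include a proof.

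\begin{propo}\label{los}
Let $u\in\beta I$.
\begin{enumerate}
\item[(a)] If $(y_i)$ and $(z_i)$ are discrete and $\lim_u y_i=\lim_u z_i$, then $y_i=z_i$ for $u$-most $i$.
\item[(b)] $\sum_u x_i\le\sum_u y_i$ if and only if $x_i\le y_i$ for $u$-most $i$. The same holds for $<$.
\end{enumerate}
\end{propo}

\begin{proof}
(a) Let $Y$ and $Z$ be the ranges of the two families. By Proposition \ref{facts}(b), the sets $Y\setminus\cl Z$ and $Z\setminus\cl Y$ have disjoint closures. By symmetry we may therefore assume that $U=\{i:z_i\in\cl Y\}\in u$. For $i\in U$ write $z_i=\lim_{v_i}y_j$. Then $(v_i)_{i\in U}$ is discrete and $\lim_u v_i=u$. Choose $f:I\to I$ with $f^{-1}(i)\in v_i$ for $i\in U$. Then $f(u)=u$, so the set $V$ of fixed points of $f$ is in $u$. For $u$-most $i$ the ultrafilter $v_i$ contains $V\cap f^{-1}(i)\subseteq\{i\}$, and hence $z_i=y_i$.

(b) If an embedding $e$ sends $\sum_u x_i$ to $\sum_u y_i$, then (a) gives $e(x_i')=y_i'$ for $u$-most $i$, and for these $i$ we have $x_i\le y_i$. Conversely, choose embeddings $e_i$ with $e_i(x_i)=y_i$ for $u$-most $i$. Assign to $(i,n)$ the copy of $e_i(n)$ on $\{i\}\times\omega$. This family is discrete, and the embedding it defines sends $x_i'$ to $y_i'$ for $u$-most $i$. So it sends the first sum to the second. The statement for $<$ follows.
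\end{proof}

In particular, $w\mapsto u\otimes w$ is an order embedding, and $u<u\otimes w$ whenever $w$ is free.

Let $\lambda$ be a limit ordinal and let $w_\alpha\in\omega^*$ for $\alpha<\lambda$. A \emph{nest with steps} $(w_\alpha)_{\alpha<\lambda}$ is a sequence of discrete families $(x^\alpha_{n,m})_{n,m\in\omega}$ in $\omega^*$ such that, with the notation
$$y^\alpha_n=\lim\nolimits_{w_\alpha}(x^\alpha_{n,m})_{m\in\omega},\quad
K_\alpha=\cl\{x^\alpha_{n,m}:n,m\in\omega\},\quad
M_\alpha=\cl\{y^\alpha_n:n\in\omega\},$$
we have $K_\beta\subseteq M_\alpha$ whenever $\alpha<\beta<\lambda$. The family $(y^\alpha_n)_n$ is discrete, and $M_\alpha$ is a subset of $K_\alpha$ which omits its isolated points. So the sets $K_\alpha$ form a strictly decreasing chain of copies of $\beta\omega$.

\section{Existence of one-point intersections}

Let $\Lambda$ be an infinite set of size at most $\cc$. For $J\subseteq\Lambda$, let $\Fn(J)$ be the set of finite partial functions from $J$ to $\omega$. Two such functions are \emph{compatible} if their union is a function. Recall that every family of pairwise incompatible members of $\Fn(J)$ is countable.

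By the Hewitt--Marczewski--Pondiczery theorem, $\omega^\Lambda$ is separable. Hence there are functions $g_\xi:\omega\to\omega$, $\xi\in\Lambda$, such that for every $s\in\Fn(\Lambda)$ the set
$$\{i\in\omega:g_\xi(i)=s(\xi)\text{ for all }\xi\in\dom s\}$$
is infinite. We denote its closure in $\beta\omega$ by $[s]$, and write $[\xi\mapsto k]$ for $[\{(\xi,k)\}]$. Whenever $\Lambda$ is specified, such functions are understood to be fixed.

A closed set $E\subseteq\beta\omega$ is \emph{$J$-large} if it meets $[s]$ for every $s\in\Fn(J)$. For example, $\omega^*$ is $\Lambda$-large. By compactness, the intersection of a downward directed family of $J$-large sets is $J$-large. So every $J$-large set contains a minimal one.

Let $E$ be a minimal $J$-large set and let $A\subseteq\beta\omega$ be clopen. We say that $t\in\Fn(J)$ \emph{decides} $A$ on $E$ if $E\cap[t]$ is contained in $A$ or disjoint from $A$. A set $H\subseteq\Lambda$ \emph{supports} $A$ on $E$ if every $s\in\Fn(J)$ is compatible with some $t\in\Fn(H\cap J)$ which decides $A$ on $E$. Supersets of supports are supports.

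Building ultrafilters from independent families is Kunen's method \cite{Kun}. The next lemma is a topological form of the standard properties of filters which are maximal subject to keeping a family independent; see \cite[Chapter VI, \S3]{Sh}.

\begin{lem}\label{supp}
Let $E$ be a minimal $J$-large set and let $A\subseteq\beta\omega$ be clopen.
\begin{enumerate}
\item[(a)] If $A$ meets $E$, then $E\cap[s]\subseteq A$ for some $s\in\Fn(J)$. In particular, $E$ is ccc.
\item[(b)] Some countable set supports $A$ on $E$.
\item[(c)] The clopen sets supported on $E$ by a given $H$ form a Boolean algebra.
\item[(d)] If $H$ supports $A$ on $E$ and $A$ meets $E$, then $A\cap E$ is $(J\setminus H)$-large.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By minimality, $E\setminus A$ is not $J$-large, which gives $s$. If $E\cap[s]$ and $E\cap[t]$ are disjoint, then $s$ and $t$ are incompatible, so $E$ is ccc.

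(b) Let $s\in\Fn(J)$. One of the sets $[s]\cap A$ and $[s]\setminus A$ meets $E$, so by (a) it contains some $E\cap[t]$. Then $t$ is compatible with $s$, and $s\cup t$ decides $A$. Consequently, if we take a maximal pairwise incompatible family of functions deciding $A$, then every $s$ is compatible with a member of it. The family is countable, and the union of the domains of its members is a support.

(c) Closure under complements is clear. Let $H$ support $A$ and $B$, and let $s\in\Fn(J)$. Choose $t\in\Fn(H\cap J)$ compatible with $s$ and deciding $A$. Then choose $t'\in\Fn(H\cap J)$ compatible with $s\cup t$ and deciding $B$. The function $t\cup t'$ is compatible with $s$ and decides $A\cap B$.

(d) Take $s$ as in (a), and $t\in\Fn(H\cap J)$ compatible with $s$ and deciding $A$. Since $E\cap[s\cup t]\ne\emptyset$, we have $E\cap[t]\subseteq A$. For each $r\in\Fn(J\setminus H)$, the non-empty set $E\cap[t\cup r]$ is contained in $A\cap E\cap[r]$.
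\end{proof}

In the rest of this section $\Lambda$ is a limit ordinal $\lambda<\cc^+$. As usual, an ordinal is the set of its predecessors, so it can serve as a support.

\begin{lem}\label{step}
Let $\delta<\lambda$, let $N$ be $[\delta,\lambda)$-large and let $w\in\omega^*$. There is a discrete family $(x_{n,m})_{n,m\in\omega}$ in $N$ such that, for $y_n=\lim_w(x_{n,m})_{m\in\omega}$, the set $\cl\{y_n:n\in\omega\}$ is $(\delta,\lambda)$-large.
\end{lem}

\begin{proof}
Fix a bijection $\langle\cdot,\cdot\rangle:\omega\times\omega\to\omega$. By largeness and compactness we can choose
$$x_{n,m}\in N\cap[\delta\mapsto\langle n,m\rangle]\cap\bigcap_{\delta<\xi<\lambda}[\xi\mapsto g_\xi(n)].$$
The fibres of $g_\delta$ show that this family is discrete. Given $s\in\Fn((\delta,\lambda))$, take $n\in\omega\cap[s]$. Then $x_{n,m}\in[s]$ for all $m$, and so $y_n\in[s]$.
\end{proof}

\begin{thm}\label{one}
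(ZFC) For an ordinal $\lambda>0$ the following are equivalent.
\begin{enumerate}
\item[(1)] There is a strictly decreasing sequence $(K_\alpha)_{\alpha<\lambda}$ of copies of $\beta\omega$ in $\omega^*$ whose intersection is a single point.
\item[(2)] $\lambda<\cc^+$ and $\cf\lambda>\omega$.
\end{enumerate}
Moreover, under (2) the sequence can be chosen to come from a nest with any prescribed steps $(w_\alpha)_{\alpha<\lambda}$.
\end{thm}

\begin{proof}
Assume (1). Clearly $\lambda$ is a limit ordinal. For each $\alpha$ choose a clopen set which meets $K_\alpha$ and misses $K_{\alpha+1}$. These sets are distinct, so $\lambda<\cc^+$. If an increasing sequence $(\alpha_n)_{n\in\omega}$ were cofinal in $\lambda$, points chosen from $K_{\alpha_n}\setminus K_{\alpha_{n+1}}$ would converge to the point of intersection, contrary to Proposition \ref{facts}(d).

Assume (2). Put $\Lambda=\lambda$ and fix a cofinal set $C\subseteq\lambda$ of order type $\cf\lambda$. We construct a nest recursively, together with minimal $(\alpha,\lambda)$-large sets $E_\alpha$, so that
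$$K_\beta\subseteq E_\alpha\subseteq M_\alpha\qquad(\alpha<\beta<\lambda).$$

At stage $\delta$, let $N_\delta=\omega^*\cap\bigcap_{\alpha<\delta}E_\alpha$. This set is $[\delta,\lambda)$-large. If $\delta$ is a limit point of $C$, that is, $\delta=\sup(C\cap\delta)>0$, put
$$\cA_\delta=\{A\subseteq\beta\omega\text{ clopen}:\ \delta\text{ supports $A$ on $E_\alpha$ for every }\alpha\in C\cap\delta\}.$$
This family depends only on earlier stages, and it is a Boolean algebra by Lemma \ref{supp}(c). Pick $a\in N_\delta$ and define
$$N'_\delta=N_\delta\cap\bigcap\{A\in\cA_\delta:a\in A\}.$$
Then $N'_\delta$ is the intersection of the downward directed family of sets $A\cap E_\alpha$, where $\alpha\in C\cap\delta$ and $a\in A\in\cA_\delta$. Each of these sets contains $a$, so it is $[\delta,\lambda)$-large by Lemma \ref{supp}(d). Hence $N'_\delta$ is $[\delta,\lambda)$-large. If $\delta$ is not a limit point of $C$, put $N'_\delta=N_\delta$.

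Now apply Lemma \ref{step} to $N'_\delta$ and $w_\delta$. We obtain $(x^\delta_{n,m})$ with $K_\delta\subseteq N'_\delta$ and with $M_\delta$ being $(\delta,\lambda)$-large. Let $E_\delta$ be a minimal $(\delta,\lambda)$-large subset of $M_\delta$. This completes the recursion.

Let $A\subseteq\beta\omega$ be any clopen set. For each $\alpha\in C$ choose a countable support $H_\alpha$ of $A$ on $E_\alpha$. Since $\cf\lambda>\omega$, each $H_\alpha$ is bounded in $\lambda$. Also $|C\cap\gamma|<\cf\lambda$ for every $\gamma<\lambda$. So there are $\delta_0<\delta_1<\dots$ in $C$ with
$$\bigcup\{H_\alpha:\alpha\in C\cap\delta_k\}\subseteq\delta_{k+1}\qquad(k\in\omega).$$
Then $\delta=\sup_k\delta_k$ is a limit point of $C$ below $\lambda$, and $A\in\cA_\delta$. By construction, $K_\delta$ is contained in $A$ or disjoint from $A$.

Thus no clopen set separates two points of the non-empty set $\bigcap_{\alpha<\lambda}K_\alpha$, and so this set is a singleton.
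\end{proof}

In algebraic terms, the case $\lambda=\omega_1$ says that some ultrafilter is the union of an increasing $\omega_1$-chain of filters $\mathcal F_\alpha$ with $\cP(\omega)/\mathcal F_\alpha$ isomorphic to $\cP(\omega)$, whatever the value of $\cc$.

For $\lambda=\omega$ a one-point intersection is impossible. The following weaker property will be enough in the next section. The proof adapts an idea of B.~Balcar and P.~Simon \cite{BS} for finding points which are not limits of countable discrete sets.

\begin{propo}\label{countable}
For any $w_n\in\omega^*$, $n\in\omega$, there are a nest with steps $(w_n)_{n\in\omega}$ and a point $p\in\bigcap_nK_n$ with the following property. If $r\in\omega^*$ and $(z_j)_{j\in\omega}$ is a discrete family with $\{j:z_j\in K_n\}\in r$ for every $n$, then $p\ne\lim_r z_j$.
\end{propo}

\begin{proof}
Put $\Lambda=\omega_1$. Starting with $\omega^*$ and applying Lemma \ref{step} repeatedly, we get a nest with steps $(w_n)$ and minimal $(n,\omega_1)$-large sets $E_n$ with $K_{n+1}\subseteq E_n\subseteq M_n$. Each $E_n$ is ccc and therefore extremally disconnected. For $\pi:\omega\to\omega$, let $P^\pi_j=\cl\pi^{-1}(j)$, and fix clopen sets $O^\pi_n\subseteq\beta\omega$ with
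$$O^\pi_n\cap E_n=\cl\Bigl(E_n\cap\bigcup_jP^\pi_j\Bigr).$$

For $\omega\le\delta<\omega_1$, let $\cA_\delta$ be the algebra of clopen sets supported by $\delta$ on every $E_n$. By Lemma \ref{supp}(b), each countable family of clopen sets is contained in some $\cA_\delta$. Call a closed set $F\subseteq\bigcap_nE_n$ \emph{$\delta$-simple} if, for every clopen $U\supseteq F$ and all sufficiently large $n$, there is a clopen set $A$, supported by $\delta$ on $E_n$, such that $F\subseteq A\cap E_n\subseteq U$.

We construct a decreasing sequence of non-empty $\delta$-simple sets $F_\delta$, $\omega\le\delta<\omega_1$. Put $F_\omega=\bigcap_nE_n$, and take intersections at later limit stages. In both cases compactness shows that the set is non-empty and $\delta$-simple.

Given $F_\delta$, pick $a_\delta\in F_\delta$ and let $F'=F_\delta\cap\bigcap\{B\in\cA_\delta:a_\delta\in B\}$. This set is still $\delta$-simple. Indeed, a clopen $U\supseteq F'$ contains $F_\delta\cap B$ for one such $B$. We apply the simplicity of $F_\delta$ to $U\cup(\beta\omega\setminus B)$ and intersect the resulting sets with $B$.

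Call $\pi$ \emph{active at} $\delta$ if, for all $j$ and $n$, the sets $P^\pi_j$ and $O^\pi_n$ belong to $\cA_\delta$ and $a_\delta\in O^\pi_n\setminus P^\pi_j$. For such $\pi$ and any $f:\omega\to\omega$ put
$$W_\delta(\pi,f)=\cl\{i\in\omega:g_\delta(i)\equiv f(\pi(i))\pmod{2^{\pi(i)}}\}.$$
Let $F_{\delta+1}$ be what remains of $F'$ after all these clopen sets are removed.

\smallskip
\emph{Claim 1. $F_{\delta+1}\neq\emptyset$.}

Otherwise $F'$ is covered by finitely many sets $W_l=W_\delta(\pi_l,f_l)$, $1\le l\le k$. Take $n$ and a clopen set $A$, supported by $\delta$ on $E_n$, with $a_\delta\in A\cap E_n\subseteq\bigcup_lW_l$. Since each $\pi_l$ is active, we can shrink $A$, keeping these properties, so that $A\subseteq O^{\pi_l}_n$ and $A\cap P^{\pi_l}_j=\emptyset$ for all $l$ and all $j\le k$. By the definition of $O^{\pi_l}_n$ we can then successively choose $j_1,\dots,j_k>k$ so that $A'=A\cap\bigcap_lP^{\pi_l}_{j_l}$ meets $E_n$.

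As $\sum_l2^{-j_l}<1$, some $c\in\omega$ satisfies $c\not\equiv f_l(j_l)\pmod{2^{j_l}}$ for every $l$. The set $A'$ is supported by $\delta$ on $E_n$, so Lemma \ref{supp}(d) gives a point of $A'\cap E_n\cap[\delta\mapsto c]$. This point lies in no $W_l$, a contradiction.

\smallskip
\emph{Claim 2. $F_{\delta+1}$ is $(\delta+1)$-simple.}

Let $\pi$ be active and let $W=W_\delta(\pi,f)$. We first show that $\delta+1$ supports $O^\pi_n\setminus W$ on $E_n$. Given $s\in\Fn((n,\omega_1))$, choose $t_0\in\Fn((n,\delta))$ compatible with $s$ and deciding $O^\pi_n$. If $E_n\cap[t_0]$ misses $O^\pi_n$, we are done. Otherwise $E_n\cap[s\cup t_0]$ meets some $P^\pi_j$. By Lemma \ref{supp}(a) there is $s'\supseteq s\cup t_0$ with $E_n\cap[s']\subseteq P^\pi_j$, and we may assume $\delta\in\dom s'$. Choose $t_1\in\Fn((n,\delta))$ compatible with $s'$ and deciding $P^\pi_j$. Necessarily $E_n\cap[t_1]\subseteq P^\pi_j$. Now $t_0\cup t_1\cup\{(\delta,s'(\delta))\}$ is compatible with $s$ and decides both $O^\pi_n$ and $W$.

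Let $U\supseteq F_{\delta+1}$ be clopen. Then $F'\subseteq U\cup\bigcup_lW_l$ for finitely many of the removed sets $W_l=W_\delta(\pi_l,f_l)$. For all large $n$ there is $A$, supported by $\delta$ on $E_n$, with $F'\subseteq A\cap E_n\subseteq U\cup\bigcup_lW_l$. The set $A\cap\bigcap_l(O^{\pi_l}_n\setminus W_l)$ is supported by $\delta+1$ on $E_n$. It contains $F_{\delta+1}$, because $F'\subseteq O^{\pi_l}_n$, and its trace on $E_n$ is contained in $U$. This proves Claim 2.

\smallskip
Pick $p\in\bigcap_\delta F_\delta$, and suppose that $p=\lim_rz_j$ with $r$ and $(z_j)$ as in the statement. Choose $\pi$ with $z_j\in P^\pi_j$ for all $j$. Since $r$ is free, $p$ lies in no $P^\pi_j$. Since $z_j\in K_{n+1}\subseteq E_n$ for $r$-most $j$, the point $p$ lies in every $O^\pi_n$. Take $\delta$ such that $\cA_\delta$ contains all these sets. The points $p$ and $a_\delta$ belong to the same members of $\cA_\delta$, so $\pi$ is active at $\delta$.

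Let $f(j)$ be the residue modulo $2^j$ which $g_\delta$ takes on a set belonging to $z_j$. Then every $z_j$ is in $W_\delta(\pi,f)$, and hence so is $p$. This contradicts $p\in F_{\delta+1}$.
\end{proof}

\section{Existence of unbounded chains}

We begin with orders of size at most $\cc$. The members of the chain will be sums, over one ultrafilter $u$, of finite tensor products. Countable supports let us choose $u$ so that all candidates for an upper bound fail at once.

\begin{propo}\label{short}
Let $L$ be a linear order with $|L|\le\cc$ and $\cf L>\omega$. Then $L$ is isomorphic to a chain in $\RF$ without an upper bound.
\end{propo}

\begin{proof}
By Kunen \cite{Kun}, there are $b_0,b_1\in\omega^*$ neither of which is the image of the other under a map $\omega\to\omega$. If $p\le q$, then $p$ is such an image of $q$, so $b_0$ and $b_1$ are incomparable in $\RF$. Choose $v_\sigma\in\omega^*$ for $\sigma\in2^{<\omega}$ so that $v_{\sigma^\frown\varepsilon}\cong v_\sigma\otimes b_\varepsilon$. By Proposition \ref{los}(b), $\sigma\subsetneq\tau$ implies $v_\sigma<v_\tau$, and $v_{\sigma^\frown0}$ and $v_{\sigma^\frown1}$ are incomparable. By Proposition \ref{facts}(a) it follows that $v_\sigma$ and $v_\tau$ have no common upper bound if $\sigma$ and $\tau$ are incomparable.

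Put $\Lambda=L$, and identify the set of values of the functions $g_l$, and of members of $\Fn(L)$, with $2^{<\omega}$. Let $E\subseteq\omega^*$ be a minimal $L$-large set. For a sequence $z=(z_i)_{i\in\omega}$ in $\beta\omega$ and $\sigma\in2^{<\omega}$, let
$$A(z,\sigma)=\cl\{i\in\omega:v_\sigma\le z_i\}.$$
For incomparable $\sigma$ and $\tau$ the sets $A(z,\sigma)$ and $A(z,\tau)$ are disjoint. By Lemma \ref{supp}(b) and $\cf L>\omega$, there is $l(z)\in L$ such that $\{l:l<l(z)\}$ supports every $A(z,\sigma)$, $\sigma\in2^{<\omega}$, on $E$.

We claim that some $u\in E$ contains all the sets
\begin{align*}
B(l,m)&=\{i:g_l(i)\subsetneq g_m(i)\} &&(l<m\text{ in }L),\\
D(z)&=\{i:v_{g_{l(z)}(i)}\not\le z_i\} &&(z\in(\beta\omega)^\omega).
\end{align*}
By compactness it suffices to treat finitely many elements $l_1<\dots<l_k$ of $L$ and a finite set $Z$ of sequences with $l(z)\in\{l_1,\dots,l_k\}$ for $z\in Z$. Starting with $s_0=\emptyset$ and $\sigma_0=\emptyset$, we choose $s_0\subseteq\dots\subseteq s_k$ in $\Fn(L)$ and $\sigma_0\subsetneq\dots\subsetneq\sigma_k$ in $2^{<\omega}$ so that, for $1\le j\le k$,
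\begin{enumerate}
\item[(i)] $\dom s_j\subseteq\{l:l\le l_j\}$ and $s_j(l_j)=\sigma_j$;
\item[(ii)] $E\cap[s_j]\cap A(z,\sigma_j)=\emptyset$ for each $z\in Z$ with $l(z)=l_j$.
\end{enumerate}

At step $j$, let $T$ be a set of $|Z|+1$ pairwise incomparable proper extensions of $\sigma_{j-1}$. Using the definition of support finitely many times, extend $s_{j-1}$ to some $t\in\Fn(\{l:l<l_j\})$ which decides $A(z,\tau)$ for all $\tau\in T$ and all $z\in Z$ with $l(z)=l_j$. For each such $z$, the non-empty set $E\cap[t]$ is contained in $A(z,\tau)$ for at most one $\tau\in T$. So there is $\sigma_j\in T$ such that $E\cap[t]$ misses $A(z,\sigma_j)$ for all such $z$. Put $s_j=t\cup\{(l_j,\sigma_j)\}$.

Every point of $E\cap[s_k]$ contains the sets $B(l_j,l_{j'})$ for $j<j'$ and the sets $D(z)$ for $z\in Z$. This proves the claim.

Now define $p_l=\sum_uv_{g_l(i)}$. Since $B(l,m)\in u$, Proposition \ref{los}(b) gives $p_l<p_m$ for $l<m$. An upper bound of this chain would lie above $u$, so it would have the type of $\sum_uz_i$ for some sequence $z$. But $D(z)\in u$, and therefore $p_{l(z)}\not\le\sum_uz_i$.
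\end{proof}

Applying this to the ordered sum $L+\omega_1$, we obtain

\begin{cor}\label{below}
Every linear order of size at most $\cc$ embeds into $\{r\in\RF:r\le w\}$ for some $w\in\omega^*$.
\end{cor}

For orders of size $\cc^+$ we need a version of Butkovi\v{c}ov\'a's long chain in which the successor steps are prescribed. As in \cite{But-long} and \cite{Hart}, we build a commuting system of embeddings. At limit stages we replace her stratified sets of filters by the following lemma, which is a Knaster--Tarski argument and is probably folklore.

\begin{lem}\label{complete}
Let $(B_\alpha)_{\alpha<\delta}$ be complete Boolean algebras, and let $h_{\beta\alpha}:B_\beta\to B_\alpha$, $\alpha\le\beta<\delta$, be an inverse system of homomorphisms, not necessarily complete. Then the inverse limit
$$B=\Bigl\{b\in\prod_{\alpha<\delta}B_\alpha:h_{\beta\alpha}(b_\beta)=b_\alpha\text{ for all }\alpha\le\beta\Bigr\}$$
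is a complete Boolean algebra.
\end{lem}

\begin{proof}
Let $X\subseteq B$ and let $U$ be the set of upper bounds of $X$ in $B$. Let $S$ consist of those $a\in\prod_\alpha B_\alpha$ which lie below every member of $U$ and satisfy $a_\alpha\le h_{\beta\alpha}(a_\beta)$ for all $\alpha\le\beta$. Then $X\subseteq S$, and $S$ is closed under coordinatewise suprema. So $S$ has a largest element $m$, and it suffices to show that $m\in B$.

Put $m'_\alpha=\bigvee_{\gamma\ge\alpha}h_{\gamma\alpha}(m_\gamma)$. The terms of this supremum increase with $\gamma$. Hence, for $\alpha\le\beta$,
$$m'_\alpha=\bigvee_{\gamma\ge\beta}h_{\beta\alpha}(h_{\gamma\beta}(m_\gamma))\le h_{\beta\alpha}(m'_\beta).$$
For $b\in U$ we have $h_{\gamma\alpha}(m_\gamma)\le h_{\gamma\alpha}(b_\gamma)=b_\alpha$, so $m'\le b$. Thus $m'\in S$, and so $m'\le m$. This gives $h_{\beta\alpha}(m_\beta)\le m_\alpha$ for $\alpha\le\beta$, and therefore $m\in B$.
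\end{proof}

\begin{propo}\label{long}
For any $w_\alpha\in\omega^*$, $\alpha<\cc^+$, there is an increasing sequence $(p_\alpha)_{\alpha<\cc^+}$ of free ultrafilters with $p_{\alpha+1}=p_\alpha\otimes w_\alpha$ for all $\alpha$.
\end{propo}

\begin{proof}
We construct countably infinite sets $I_\alpha$ and an inverse system of homomorphisms $h_{\beta\alpha}:\cP(I_\beta)\to\cP(I_\alpha)$. Along with them we construct maps $j_{\alpha\beta}:\cP(I_\alpha)\to\cP(I_\beta)$, not required to be homomorphisms, such that $j_{\alpha\alpha}$ is the identity and
$$h_{\gamma\beta}\circ j_{\alpha\gamma}=j_{\alpha\beta}\qquad(\alpha\le\beta\le\gamma).$$
In particular, every $h_{\gamma\alpha}$ will be onto.

Let $I_0=\omega$ and $I_{\beta+1}=I_\beta\times\omega$. At successor stages put
$$h_{\beta+1,\beta}(A)=\{i:\{n:(i,n)\in A\}\in w_\beta\},\qquad j_{\alpha,\beta+1}(A)=j_{\alpha\beta}(A)\times\omega,$$
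and define the remaining $h_{\beta+1,\alpha}$ by composition.

At a limit stage $\delta<\cc^+$, let $B$ be the inverse limit of the system built so far. For $\alpha<\delta$ and $A\subseteq I_\alpha$, let $b(\alpha,A)$ be the element of $B$ whose $\beta$-th coordinate is $j_{\alpha\beta}(A)$ for $\beta\ge\alpha$ and $h_{\alpha\beta}(A)$ for $\beta<\alpha$. There are at most $\cc$ such elements, and $\cP(\omega)$ has a free subalgebra on $\cc$ generators. So some homomorphism from this subalgebra to $B$ has all of them in its range. By Lemma \ref{complete} and Sikorski's extension theorem, it extends to a homomorphism $h:\cP(\omega)\to B$. Let $I_\delta=\omega$, let $h_{\delta\alpha}$ be the $\alpha$-th coordinate of $h$, and let $j_{\alpha\delta}(A)$ be any $h$-preimage of $b(\alpha,A)$. The required identities hold.

Finally, take $p_0\in\omega^*$ and put $p_\alpha=h_{\alpha0}^{-1}[p_0]$. The Stone dual of the surjection $h_{\beta\alpha}$ is an embedding which sends $p_\alpha$ to $p_\beta$. The equality $p_{\alpha+1}=p_\alpha\otimes w_\alpha$ holds by definition.
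\end{proof}

\begin{thm}\label{main}
(ZFC) A non-empty linear order $L$ is isomorphic to a chain in $\RF$ if and only if each element of $L$ has at most $\cc$ predecessors. For such $L$:
\begin{enumerate}
\item[(1)] the chain can be chosen without an upper bound if and only if $\cf L>\omega$, and then it can also be placed above any given ultrafilter;
\item[(2)] the chain can be chosen without a lower bound if and only if $L$ has no least element;
\item[(3)] if $\cf L>\omega$ and $L$ has no least element, the chain can be chosen with neither an upper nor a lower bound.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Necessity.} The bound on predecessors is Proposition \ref{facts}(a), and the condition in (2) is obviously necessary. For (1) we recall the known fact that every sequence $p_0\le p_1\le\dots$ in $\omega^*$ is bounded. Write $p_n\cong\sum_{p_0}x_{n,i}$. By Proposition \ref{los}(b), the sets
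$$U_n=\{i\ge n:x_{0,i}\le\dots\le x_{n,i}\}$$
belong to $p_0$. Put $z_i=x_{n,i}$ for $i\in U_n\setminus U_{n+1}$. Then $x_{n,i}\le z_i$ for all $i\in U_n$, so $\sum_{p_0}z_i$ is an upper bound.

From now on, assume that each element of $L$ has at most $\cc$ predecessors.

\smallskip
\emph{The embedding, and (1).} If $|L|\le\cc$, Corollary \ref{below} gives an embedding, and Proposition \ref{short} gives one without an upper bound when $\cf L>\omega$.

Otherwise $L$ has a strictly increasing cofinal sequence $(l_\alpha)_{\alpha<\cc^+}$. Let $L_\alpha$ be the set of those $l$ for which $\alpha$ is least with $l\le l_\alpha$. By Corollary \ref{below}, embed $L_\alpha$ by a map $l\mapsto r_l$ below some $w_\alpha$. Take $(p_\alpha)$ from Proposition \ref{long} and send $l\in L_\alpha$ to $p_\alpha\otimes r_l$. Since $p_\alpha<p_\alpha\otimes r_l\le p_{\alpha+1}$, this is an embedding of $L$. Its range has size $\cc^+$, so it has no upper bound.

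Let $(q_l)_{l\in L}$ be any chain of type $L$ and let $p$ be any ultrafilter. Then $(p\otimes q_l)_{l\in L}$ is a chain of type $L$ lying strictly above $p$. Suppose that $(q_l)$ has no upper bound, so that $\cf L>\omega$. Given a sequence $(z_i)$, we can then find a single $l$ with $q_l\not\le z_i$ for all $i$, and so $p\otimes q_l\not\le\sum_pz_i$. Every ultrafilter above $p$ has the type of such a sum. Hence the new chain has no upper bound either.

\smallskip
\emph{Parts (2) and (3).} Suppose that $L$ has no least element. Choose a strictly decreasing coinitial sequence $(l_\alpha)_{\alpha<\lambda}$, where $\lambda\le\cc$ is an infinite regular cardinal. Now let $L_\alpha$ be the set of those $l\le l_0$ for which $\alpha$ is least with $l_\alpha\le l$. Again embed $L_\alpha$ by a map $l\mapsto r_l$ below some $w_\alpha\in\omega^*$.

Take a nest with steps $(w_\alpha)_{\alpha<\lambda}$ and a point $p\in\bigcap_\alpha K_\alpha$, given by Theorem \ref{one} if $\lambda>\omega$ and by Proposition \ref{countable} if $\lambda=\omega$. Define $q_\alpha$ by $p=\lim_{q_\alpha}y^\alpha_n$, and put $p_\alpha=q_\alpha\otimes w_\alpha$. Then $p=\lim_{p_\alpha}x^\alpha_{n,m}$. For $\alpha<\beta$, the inclusion $K_\beta\subseteq M_\alpha$ induces an embedding which sends $p_\beta$ to $q_\alpha$. Therefore
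$$p_\beta\le q_\alpha<q_\alpha\otimes r_l\le p_\alpha\qquad(\alpha<\beta,\ l\in L_\alpha).$$
So sending $l\in L_\alpha$ to $q_\alpha\otimes r_l$ embeds $\{l:l\le l_0\}$ below $p_0$. By the previous part of the proof, we can embed $\{l:l>l_0\}$ strictly above $p_0$, and without an upper bound if $\cf L>\omega$.

Suppose that $r\in\omega^*$ is a lower bound of the resulting chain. Then $r\le p_\alpha$ for every $\alpha$, so $p=\lim_rz^\alpha_j$ for some discrete family $(z^\alpha_j)_{j\in\omega}$ in $K_\alpha$. By Proposition \ref{los}(a), $z^0_j=z^\alpha_j$ for $r$-most $j$. Thus
$$\{j:z^0_j\in K_\alpha\}\in r\qquad\text{for every }\alpha<\lambda.$$
If $\lambda=\omega$, this contradicts Proposition \ref{countable}. If $\lambda>\omega$, then $\bigcap_\alpha K_\alpha=\{p\}$. No $z^0_j$ equals $p$, because $r$ is free and the family is discrete. As $\cf\lambda>\omega$, some $K_\alpha$ omits all the points $z^0_j$, which is again a contradiction.
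\end{proof}

In particular, an ordinal $\lambda$ is the length of a chain without an upper bound if and only if $\lambda\le\cc^+$ and $\cf\lambda>\omega$. For maximal chains we obtain the following.

\begin{cor}
For every $p\in\RF$, the cofinalities of the maximal chains containing $p$ are exactly the regular cardinals $\kappa$ with $\omega_1\le\kappa\le\cc^+$. For each such $\kappa$, the coinitialities of the maximal chains in $\RF$ of cofinality $\kappa$ are exactly $1$ and the infinite regular cardinals $\mu\le\cc$.
\end{cor}

\begin{proof}
Since $\RF$ has no maximal elements, a maximal chain has no upper bound. So the restrictions follow from Theorem \ref{main}.

Conversely, a chain without an upper bound is cofinal in every chain containing it, and a chain without a lower bound is coinitial in every chain containing it. For the first statement apply Theorem \ref{main}(1) to $L=\kappa$, above $p$. For infinite $\mu$ apply Theorem \ref{main}(3) to the reverse of $\mu$ followed by $\kappa$. For coinitiality $1$ apply the first statement to a point of $\omega^*$ which is not in the closure of any countable set of other points of $\omega^*$. Such points exist by \cite{Kun-weak}, and they are minimal in $\RF$.
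\end{proof}

Our constructions control the two ends of a chain, but they do not describe all the types which lie between its members. In particular, they do not produce chains with a prescribed least upper bound.

\begin{prob}
Is every regular $\kappa$ with $\omega_1\le\kappa\le\cc$ the cofinality of $\{q\in\RF:q<p\}$ for some $p\in\RF$?
\end{prob}

The proof of Theorem \ref{one} also depends on the sets $E_\alpha$ being ccc. Such sets cannot contain a copy of $\beta\omega_1$, where $\omega_1$ carries the discrete topology.

\begin{prob}
Does $\beta\omega_1$ contain a decreasing $\omega_1$-chain of copies of $\beta\omega_1$ with one-point intersection?
\end{prob}

\end{document}
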